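\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sums}{\sideset{}{^*}\sum}
\renewcommand{\bar}[1]{\overline{#1}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tnh}{th}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[Kloosterman sums and twisted $L$-functions]{Kloosterman sums of half integral weight and a first moment of twisted $L$-functions}
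\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Kloosterman sums attached to the eta multiplier, and for $m>0>n$, we prove that
\[
\sum_{c\leq x}\frac{S(m,n,c,\chi)}{c}\ll \big(x^{\frac16}+|mn|^{\frac3{14}}\big)|mn|^\ep\log x .
\]
We also show that the first $\alpha\sqrt n$ terms of Rademacher's series give the partition function $p(n)$ up to an error $O(n^{-\frac12-\frac7{114}+\ep})$. Andersen and Wu had $\frac1{36}$ in place of $\frac7{114}$. Both results rest on a bound for the first moment of quadratic twists of Maass form $L$-functions. This bound beats the Weyl bound on average once the spectral parameter exceeds a small power of the discriminant.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\chi$ be the multiplier system of weight $1/2$ carried by the Dedekind eta function, and put $e(x)=e^{2\pi ix}$. The Kloosterman sums for $\chi$ are
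\[
S(m,n,c,\chi)=\sum_{\substack{0\leq a,d<c\\ \gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in \mathrm{SL}_2(\Z)}}\bar\chi(\gamma)\,e\pfrac{\tilde ma+\tilde nd}{c},\qquad \tilde m:=m-\tfrac{23}{24}.
\]
Ahlgren and Andersen \cite{AA} obtained cancellation in sums of these over $c$, uniformly in $m$ and $n$. Our purpose is to improve the dependence on $m$ and $n$. The standard test of such an estimate comes from the partition function, so we describe that problem first.

With $A_c(n)=\sqrt{-i}\,S(1,1-n,c,\chi)$, Rademacher's formula \cite{Ra} reads
\[
p(n)=\frac{2\pi}{(24n-1)^{3/4}}\sum_{c=1}^\infty\frac{A_c(n)}{c}\,I_{\frac32}\pfrac{\pi\sqrt{24n-1}}{6c}.
\]
Let $R(n,N)$ be the contribution of the terms $c>N$. The Bessel function stops being large when $c$ reaches the order of $\sqrt n$, so one takes $N=\alpha\sqrt n$ with $\alpha>0$ fixed. Rademacher bounded the remainder by $n^{-1/4}$, and Lehmer \cite{Le} by $n^{-1/2}\log n$.

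Later bounds have the form $n^{-1/2-\delta+\ep}$. Folsom and Masri \cite{FM} obtained some $\delta>0$ when $24n-1$ is squarefree. Ahlgren and Andersen \cite{AA} reached $\delta=1/168$ under a mild condition on $n$, and Ahlgren and Dunn \cite{AD} reached $\delta=1/147$. Andersen and Wu \cite{AW} then proved that
\[
R(n,\alpha\sqrt n)\ll_{\alpha} q^{-\frac1{36}}w^{-\frac16}n^{-\frac12+\ep},\qquad 24n-1=qw^2,\quad q\text{ squarefree},
\]
which gives $\delta=1/36$ for all $n$. We improve both of their exponents.

\begin{theorem}\label{thm:rad}
Let $\alpha>0$ and $n\geq1$, and write $24n-1=qw^2$ with $q$ squarefree. Then
\[
R(n,\alpha\sqrt n)\ll_{\alpha} q^{-\frac7{114}}w^{-\frac14}n^{-\frac12+\ep}\ll n^{-\frac12-\frac7{114}+\ep}.
\]
\end{theorem}

Here $7/114=0.0614\ldots$, while $1/36=0.0277\ldots$. For comparison, the value announced in \cite{AA} under the Ramanujan--Lindel\"of conjecture is $1/16=0.0625$.

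The Weyl bound for quadratic twists corresponds to $\delta=1/12$, so this is the natural goal. We do not reach it for every $\alpha$. It does hold for every $n$ in mean square over $\alpha$.

\begin{theorem}\label{thm:radms}
For $\alpha>0$ and $n\geq1$ we have
\[
\Big(\int_\alpha^{2\alpha}|R(n,\beta\sqrt n)|^2\,d\beta\Big)^{\frac12}\ll_\alpha n^{-\frac12-\frac1{12}+\ep}.
\]
\end{theorem}

We turn to the sums of Kloosterman sums themselves. For the ordinary sums, Kuznetsov \cite{Ku} proved that $\sum_{c\le x}S(m,n,c)/c\ll_{m,n}x^{1/6+\ep}$, and Sarnak and Tsimerman \cite{ST} made the bound uniform in $m$ and $n$. The conjecture of Linnik and Selberg, in the form given in \cite{ST}, predicts $(|mn|x)^\ep$. For the eta multiplier and $m>0>n$, the main theorem of \cite{AA} is
\begin{equation}\label{eq:AA}
\sum_{c\leq x}\frac{S(m,n,c,\chi)}{c}\ll\big(x^{\frac16}+|mn|^{\frac14}\big)|mn|^\ep\log x .
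\end{equation}
The smaller exponent $143/588$ appears in work of Sun \cite{Su}, which treats a wider class of multipliers. When $m=1$, Andersen and Wu \cite{AW} obtained $2/9$, with a further gain if $24n-23$ has a large square factor. We prove the following.

\begin{theorem}\label{thm:kloo}
For all $m>0$, $n<0$ and $x\geq2$ we have
\[
\sum_{c\leq x}\frac{S(m,n,c,\chi)}{c}\ll\big(x^{\frac16}+|mn|^{\frac3{14}}\big)|mn|^\ep\log x .
\]
\end{theorem}

The Kuznetsov formula reduces these problems to mean values of coefficients of Maass cusp forms of weight $1/2$. A formula of Waldspurger type converts the coefficients into central $L$-values. For squarefree $d\equiv1\pmod{24}$ let $\chi_d=\pfrac d\bullet$ and
\[
\cL(d,T):=\sum_{0\le t_f\leq T}L(\tfrac12,f\times\chi_d),
\]
where $f$ runs over the Maass newforms of weight $0$ on $\Gamma_0(6)$ and $t_f$ is the spectral parameter.

Two bounds are used in \cite{AW} for the part of this sum which arises from the eta multiplier. Up to $\ep$-powers, a Weil-type bound gives $T^2+|d|^{1/2}$, and a cubic moment of the kind introduced by Conrey and Iwaniec \cite{CI} gives $|d|^{1/3}T^2$. They meet at $T=|d|^{1/12}$. Our main technical result improves on both when $|d|^{5/114+\ep}<T<|d|^{3/28-\ep}$.

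\begin{theorem}\label{thm:moment}
Let $d\equiv1\pmod{24}$ be squarefree, $d\neq1$, and let $q=|d|$. For $T\geq1$ we have
\[
\cL(d,T)\ll\big(q^{\frac8{19}}+q^{\frac9{22}}T^{\frac3{11}}+q^{\frac27}T^2\big)(qT)^\ep .
\]
\end{theorem}

In particular, the average of these central values is $\ll q^{2/7}(qT)^\ep$ as soon as $T\geq q^{1/14}$.

The proof begins with Iwaniec's device \cite{Iw1} of raising the level and averaging over it, which Duke \cite{Du} extended to Maass forms. We use it in weight $0$, with levels $6p_1p_2$. In Section~\ref{sec:formula} this leads to sums of the Kloosterman fractions $e(q\,\bar{p_1p_2c}/m)$. Such sums have been bounded for arbitrary coefficients by Duke, Friedlander and Iwaniec \cite{DFI}, Bettin and Chandee \cite{BC}, and Pascadi \cite{Pa}, but we need a larger saving.

We obtain that saving in Section~\ref{sec:fractions} from the factors $p_1$ and $p_2$. There are two main ranges. When $m$ is somewhat smaller than $p_1p_2c$, we use H\"older's inequality in the manner of Karatsuba \cite{Ka}, followed by Young's large sieve for rational numbers \cite{Yo}. When $m$ is larger, we use Heath-Brown's arithmetic form of van der Corput differencing \cite{HB}, pass to the complementary divisor as in \cite{DFI}, and apply the classical large sieve.

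Section~\ref{sec:mv} completes the proof of Theorem~\ref{thm:moment}. The applications are in Sections~\ref{sec:kloo} and~\ref{sec:rad}.

\begin{notation}
The letter $\ep$ stands for any sufficiently small positive number, not always the same one, and implied constants may depend on it. We write $m\sim M$ for $M<m\leq2M$. A star restricts a sum to reduced residue classes, and $\tau$ is the divisor function. In Sections \ref{sec:formula}--\ref{sec:mv}, $m$ and $n$ are variables of summation.
\end{notation}

\section{Background}\label{sec:background}

\subsection{The Kuznetsov formula in weight $1/2$}
Let $\{u_j\}$ be an orthonormal basis of Maass cusp forms of weight $1/2$ and multiplier $\chi$ on $\mathrm{SL}_2(\Z)$. We choose it to consist of eigenforms of the Hecke operators $T_{p^2}$, $p\geq5$. Let $r_j$ be the spectral parameter of $u_j$, and write
\[
u_j(x+iy)=\sum_{D\equiv1\,(24)}\mu_j(D)\,W_{\frac{\sgn D}4,ir_j}\pfrac{\pi|D|y}{6}e\pfrac{Dx}{24}.
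\]
Apart from $r_0=i/4$, whose form has no coefficients of negative index, all $r_j$ exceed $1.9$ \cite[Corollary 5.3]{AA}.

Let $m>0>n$, and put $D_1=24m-23$, $D_2=24n-23$ and $a=\frac\pi6|D_1D_2|^{1/2}$. For smooth $\phi$ of compact support in $(0,\infty)$, \cite[Theorem 4.1]{AA} gives
\begin{equation}\label{eq:ktf}
\sum_{c>0}\frac{S(m,n,c,\chi)}c\,\phi\pfrac ac=\frac{\sqrt i}{3}|D_1D_2|^{\frac12}\sum_{r_j>0}\frac{\bar{\mu_j(D_1)}\mu_j(D_2)}{\ch\pi r_j}\check\phi(r_j),
\end{equation}
where $\check\phi(r)=\ch\pi r\int_0^\infty K_{2ir}(u)\phi(u)\,du/u$. By \cite[Proposition 2.1]{AA} we have
\begin{equation}\label{eq:weil}
S(m,n,c,\chi)\ll(D_1D_2,c)^{\frac12}c^{\frac12+\ep}.
\end{equation}
We also have Lehmer's bound $A_c(n)\ll c^{1/2+\ep}$ (see \cite[\S1]{AA}).

\subsection{Mean values of coefficients}
For $T\geq1$ set
\[
\cM(D,T):=|D|\sum_{0<r_j\leq T}r_j^{\frac{\sgn D}2}\,\frac{|\mu_j(D)|^2}{\ch\pi r_j}.
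\]
By the Cauchy--Schwarz inequality, the terms $r_j\sim T$ in \eqref{eq:ktf} contribute
\begin{equation}\label{eq:block}
\ll\big(\cM(D_1,2T)\,\cM(D_2,2T)\big)^{\frac12}\sup_{r\sim T}|\check\phi(r)|.
\end{equation}
We will use three known estimates:
\begin{align}
\cM(D,T)&\ll(T^2+|D|^{\frac12})(|D|T)^\ep,\label{eq:mvweil}\\
\cM(d,T)&\ll|d|^{\frac13}T^2(|d|T)^\ep\qquad(d<0\text{ squarefree}),\label{eq:mvweyl}\\
\cM(1,T+1)-\cM(1,T)&\ll T^{1+\ep}.\label{eq:mvshort}
\end{align}
The first is due to Andersen and Duke \cite[Theorem 4.1]{ADu}, and the second to Andersen and Wu. Both are stated for the eta multiplier in \cite[\S2]{AW}. The third follows from the asymptotic formula \cite[Theorem 1.5]{AA}.

\begin{lemma}\label{lem:wald}
Let $D=dw^2\equiv1\pmod{24}$ with $d$ squarefree. Then
\[
\cM(D,T)\ll w^{\frac14}\cM(d,T)\qquad\text{and}\qquad \cM(d,T)\ll T^\ep\cL(d,2T).
\]
\end{lemma}

\begin{proof}
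For $d<0$ this is in \cite[\S2]{AW}. We recall the argument, which covers both signs. If $\mu_j(d)=0$, then the Hecke relations give $\mu_j(dw^2)=0$. Otherwise define $\lambda(k)$ by
\[
\mu_j(d)\sum_{k\geq1}\frac{\lambda(k)}{k^s}=L(s+\tfrac12,\chi_d)\sum_{k\geq1}\pfrac{12}k\frac{\mu_j(dk^2)}{k^{s-1}}.
\]
By \cite[Theorem 5.1]{AA} for $d>0$ and \cite[Proposition 2.1]{AW} for $d<0$, these are the coefficients of a Maass cusp form $f$ on $\Gamma_0(6)$ with $t_f=2r_j$. This form is an eigenform of all Hecke operators, with eigenvalue $p^{-1/2}$ at $p=2,3$. Since $p^{-1/2}$ is not a Satake parameter of an unramified cuspidal representation, $f$ is a newform. M\"obius inversion and the bound $\lambda(k)\ll k^{7/64+\ep}$ of Kim and Sarnak \cite{KS} give $w|\mu_j(dw^2)|\ll w^{1/8}|\mu_j(d)|$. This is the first assertion.

Summing over those $u_j$ which lift to a given $f$, we have
\[
|d|\sum_j|\mu_j(d)|^2\ll\langle f,f\rangle^{-1}\big|\Gamma\big(\tfrac12-\tfrac{\sgn d}4+\tfrac{it_f}2\big)\big|^2L(\tfrac12,f\times\chi_d).
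\]
For $d<0$ this is \cite[Proposition 2.2]{AW}. For either sign it follows from the formula of Andersen, Kalia and Kumar \cite[Theorem 1.3]{AKK} with $N=6$ and $\varepsilon=1$. Indeed, in their notation the Weil representation acts by $\chi$ on the unit vector $\frac12\sum_\mu\pfrac{12}\mu\mathfrak e_\mu$, so multiplying the $u_j$ by this vector gives an orthonormal set of vector-valued forms. Stirling's formula and the bound $\langle f,f\rangle^{-1}\ll t_f^\ep e^{\pi t_f}$ of \cite{HL} now give the second assertion.
\end{proof}

\subsection{The large sieve for rational numbers}
Young \cite[Theorem 1.2]{Yo} proved the following. For complex numbers $\alpha_{u,v}$ indexed by coprime positive integers with $uv\leq H$, we have
\begin{equation}\label{eq:young}
\sum_{m\leq M}\ \sums_{x\bmod m}\Big|\sum_{(uv,m)=1}\alpha_{u,v}\,e\pfrac{xu\bar v}{m}\Big|^2\ll(M^2+H)^{1+\ep}\sum|\alpha_{u,v}|^2 .
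\end{equation}
The condition $(uv,m)=1$ may be relaxed to $(v,m)=1$. To see this, split the inner sum according to $\delta=(u,m)$, use the Cauchy--Schwarz inequality in $\delta$, and cancel $\delta$ from $u$ and $m$. Each reduced class modulo $m/\delta$ occurs at most $\delta$ times. So, up to $(MH)^\ep$, the inequality \eqref{eq:young} bounds the part belonging to $\delta$ by
\[
\delta\Big(\frac{M^2}{\delta^2}+\frac H\delta\Big)\sum_{\delta\mid u}|\alpha_{u,v}|^2 .
\]
Summing over $\delta$ costs only a divisor function.

\begin{lemma}\label{lem:moments}
Let $L,M\geq1$ and $|\gamma_\ell|\leq1$, and put $F_m(x)=\sum_{\ell\leq L,\,(\ell,m)=1}\gamma_\ell\,e(x\bar\ell/m)$. For $k=1,2$ we have
\[
\sum_{m\leq M}\ \sums_{x\bmod m}|F_m(x)|^{2k}\ll(M^2+L^{2k-1})L^k(LM)^\ep .
\]
\end{lemma}

\begin{proof}
For $k=1$ take $u=1$ in \eqref{eq:young}. For $k=2$, extract the greatest common divisor to write $F_m(x)^2=\sum_{\delta\leq L,\,(\delta,m)=1}F_{m,\delta}(x\bar\delta)$, where
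\[
F_{m,\delta}(x)=\sum_{\substack{\ell_1,\ell_2\leq L/\delta\\(\ell_1,\ell_2)=(\ell_1\ell_2,m)=1}}\gamma_{\delta\ell_1}\gamma_{\delta\ell_2}\,e\pfrac{x(\ell_1+\ell_2)\bar{\ell_1\ell_2}}{m}.
\]
The integers $u=\ell_1+\ell_2$ and $v=\ell_1\ell_2$ are coprime, satisfy $uv\leq2L^3$, and determine $\ell_1,\ell_2$ up to order. Hence $\sum_m\sum_x^*|F_{m,\delta}(x)|^2\ll(M^2+L^3)^{1+\ep}(L/\delta)^2$. Minkowski's inequality in $\delta$ finishes the proof.
\end{proof}

\section{A formula for the first moment}\label{sec:formula}

In this section and the next two, $d$, $q$ and $T$ are as in Theorem~\ref{thm:moment}. Note that $(q,6)=1$ and $\chi_d=\pfrac\bullet q$.

\subsection{The weight function}
Put
\[
h(t)=\frac{t^2+\frac14}{t^2+4}\,e^{-t^2/T^2},\qquad k(u)=\frac2{\pi^2}\int_\R t\tnh(\pi t)h(t)e^{2itu}\,dt,
\]
and for $\im X\geq0$ put
\[
W(X)=\int_\R k(u)\,e(X\sh^2u)\,du .
\]
The function $h$ is nonnegative on $\R\cup i[-\frac12,\frac12]$, and $h\gg1$ on $[0,T]$. The function $k$ is real and even.

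\begin{lemma}\label{lem:W}
We have $\int_\R k=0$ and $k(u)\ll T^2e^{-5|u|/2}$. For $\im X\geq0$ we have $W(X)\ll|X|$. For $X>0$ and $j\geq0$ we have
\[
X^jW^{(j)}(X)\ll_j\min(X,X^{\frac12},T).
\]
\end{lemma}

\begin{proof}
The function $t\tnh(\pi t)h(t)$ vanishes at $0$, so $\int k=0$. It is holomorphic for $|\im t|<\frac32$, and for $|\im t|\leq\frac54$ its $j$-th derivative is $\ll_j(1+|t|)^{1-j}e^{-(\re t)^2/2T^2}$. Move the contour to $\im t=\frac54\sgn u$, apply a smooth dyadic partition of unity, and integrate by parts. This gives
\[
k^{(j)}(u)\ll_j(|u|+T^{-1})^{-2-j}e^{-5|u|/2}.
\]
Put $v=\sh u$, $k_0(v)=k(u)/\ch u$ and $k_{j+1}=-\frac12(vk_j)'$. Then $\int k_j=0$ and
\[
k_j(v)\ll_j(|v|+T^{-1})^{-2}(1+|v|)^{-\frac32}.
\]
Integration by parts shows that
\[
\Big(X\frac d{dX}\Big)^jW(X)=\int_\R k_j(v)\big(e(Xv^2)-1\big)\,dv .
\]
The bounds for $W$ follow from $e(Xv^2)-1\ll\min(1,|X|v^2)$.
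\end{proof}

\subsection{A character sum}
For $c\geq1$ and $m\neq0$ define
\[
G(m,c)=\sum_{\substack{0\leq x<c,\ (x,c)=1,\ u\in\Z\\ uc-xq=m}}\chi_d(u)\,e\Big(\frac{\bar x}c+\frac q{mc}\Big).
\]
When $(c,q)=1$, the next lemma says that this is $\chi_d(mc)\,e(q\bar c/m)$ for coprime $m$ and $c$.

\begin{lemma}\label{lem:G}
Let $m,c\geq1$, $g=(c,q)$ and $a=q/g$. Then $G(m,c)=0$ unless
\[
m=gm_0m_1,\quad c=gc_0c_1,\quad m_0c_0\mid g^\infty,\quad (m_0,c_0)=(m_1,c_1)=(m_1c_1,q)=1 .
\]
In that case, with $r=gm_0c_0$, we have
\[
G(m,c)=\chi_d(m_1c_1)\,\kappa(m_1c_1)\,e\pfrac{a\,\bar{rc_1}}{m_1}.
\]
Here $\kappa$ is a function on $(\Z/r\Z)^\times$ which depends only on $q,g,m_0,c_0$, and $|\kappa|\leq\tau(g)g^{1/2}$.
\end{lemma}

\begin{proof}
The sum is empty unless $g\mid m$. With $m'=m/g$ and $c'=c/g$, the equation becomes $uc'-xa=m'$. Since $(xa,c)=1$, we must have $(m',c')=1$. Also $\pfrac ua=\pfrac{m'c'}a$, which vanishes unless $(m',a)=1$. This proves the first assertion.

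Let $xy\equiv1\pmod c$. Then $ym'+a=zc'$ for some integer $z$, and we have
\[
\frac yc+\frac q{mc}=\frac zm,\qquad xz-u=\frac{xy-1}{c'}\,m'\equiv0\pmod g .
\]
Therefore
\[
G(m,c)=\pfrac{m'c'}a\sum_{\substack{y\bmod c\\ zc'-ym'=a}}\pfrac{yz}g e\pfrac zm .
\]
We have dropped the condition $(y,c)=1$, since the equation forces $(y,c')=1$ and the Jacobi symbol forces $(y,g)=1$. The sum has $g$ terms.

Put $z_1\equiv z\bar{m_1}\pmod{gm_0}$ and $y_1\equiv y\bar{c_1}\pmod{gc_0}$. Then
\[
e\pfrac zm=e\pfrac{a\,\bar{rc_1}}{m_1}e\pfrac{z_1}{gm_0},\qquad m_1c_1(z_1c_0-y_1m_0)\equiv a\pmod r .
\]
The last congruence has exactly $g$ solutions $(y_1,z_1)$. If $(y_0,z_0)$ is one of them, they are $(y_0+tc_0,z_0+tm_0)$ with $t\bmod g$. Hence the formula holds with
\[
\kappa(m_1c_1)=\pfrac{m_0c_0}a e\pfrac{z_0}{gm_0}\sum_{t\bmod g}\pfrac{(y_0+tc_0)(z_0+tm_0)}{g}e\pfrac tg ,
\]
and this depends only on $m_1c_1\bmod r$. The sum over $t$ factors over the primes $p\mid g$, and by Weil's bound each factor is at most $2\sqrt p$ in absolute value.
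\end{proof}

\subsection{Raising the level}

\begin{proposition}\label{prop:formula}
There is a number $\varepsilon_d$ of modulus $\sqrt2$, depending only on $d$, with the following property. For squarefree $\ell$ coprime to $6q$, let
\[
\cE(\ell)=\re\Big(\varepsilon_d\sum_{c\equiv0\,(6\ell)}\ \sum_{m\geq1}\frac{G(m,c)}{\sqrt{mc}}\,W\pfrac q{mc}\Big).
\]
Then $\frac12k(0)+\cE(\ell)\gg\ell^{-1}T^{-\ep}\cL(d,T)$.
\end{proposition}

\begin{proof}
Let $N=6\ell$. Normalize the coefficients of a form $F$ of weight $0$ so that its nonconstant terms are $\rho_F(n)\sqrt y\,K_{it_F}(2\pi|n|y)e(nx)$. For $n\geq1$, the Kuznetsov formula on $\Gamma_0(N)$ \cite[Theorem 16.3]{IK} states that
\[
\sum_F\frac{h(t_F)}{\ch\pi t_F}\bar{\rho_F(1)}\rho_F(n)+(\text{Eisenstein part})=\tfrac12k(0)\delta_{n=1}+\sum_{c\equiv0\,(N)}\frac{S(1,n,c)}cH\pfrac{4\pi\sqrt n}c .
\]
Here $F$ runs over an orthonormal basis of Maass cusp forms. By the Mehler--Sonine integral,
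\[
H(x)=\frac{2i}\pi\int_\R J_{2it}(x)\frac{t\,h(t)}{\ch\pi t}\,dt=\int_\R k(u)\cos(x\ch u)\,du .
\]
Lemma~\ref{lem:W} gives $H(x)\ll_T\min(1,x^2)$. We multiply the formula by $\chi_d(n)n^{-1/2}e^{-2\pi\eta n}$, sum over $n$, and let $\eta\to0^+$.

\emph{The spectral side.} Let $f$ be a newform of level $N_f\mid N$ with Hecke eigenvalues $\lambda_f(n)=\rho_f(n)$. Since $L(s,f\times\chi_d)$ is entire, a contour shift shows that the sum over $n$ for the form $f(\delta z)$ is
\[
\chi_d(\delta)L(\tfrac12,f\times\chi_d)+O_{q,N}\big(\eta^{\frac12}(1+|t_f|)^{O(1)}\big).
\]
So we may pass to the limit term by term.

The Gram matrix of the forms $f(\delta z)$, $\delta\mid N/N_f$, is $\langle f,f\rangle_N$ times the tensor product over $p\mid N/N_f$ of the matrices
\[
\begin{pmatrix}1&\theta_p\\\theta_p&1\end{pmatrix},\qquad \theta_p=\frac{\sqrt p\,\lambda_f(p)}{p+1}\in(-1,1)
\]
(compare \cite[Lemma 2.4]{ILS}). Inverting it, we find that the span of these forms contributes
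\[
\frac{h(t_f)L(\frac12,f\times\chi_d)}{\langle f,f\rangle_N\ch\pi t_f}\prod_{p\mid N/N_f}\frac1{1+\chi_d(p)\theta_p}.
\]
This is nonnegative, since $L(\frac12,f\times\chi_d)\geq0$ by Guo's theorem \cite{Gu}.

The Eisenstein part is treated in the same way. If $E$ is the Eisenstein series of level one and $E_{1/v}$ is the series at the cusp $1/v$ of $\Gamma_0(N)$, then
\[
E(\delta z,s)=\sum_{v\mid N}\Big(\frac{(\delta,v)^2N}{\delta v}\Big)^sE_{1/v}(z,s)\qquad(\delta\mid N).
\]
Take $s=\frac12+it$ and regard the $E_{1/v}$ as orthonormal. The Gram matrix of the $E(\delta z,s)$ then has the shape above, with $\lambda(p)=p^{it}+p^{-it}$. The $L$-value is now $|L(\frac12+it,\chi_d)|^2$, so this part is also nonnegative.

Keep only the newforms of level $6$ with $0\leq t_f\leq T$. For these, $\langle f,f\rangle_N\ch\pi t_f\ll\ell\,T^\ep$ by \cite{Iw2}. Thus the spectral side is $\gg\ell^{-1}T^{-\ep}\cL(d,T)\prod_{p\mid\ell}\frac12$. We will use the proposition only when $\ell$ has at most two prime factors, and the implied constant in its statement is understood to depend on this number.

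\emph{The geometric side.} Let $\Theta(y)=y^{-1/2}H(4\pi\sqrt y/c)e^{-2\pi\eta y}$ for $y>0$, and $\Theta(y)=0$ otherwise. This function is continuous. Evaluating a Gaussian integral gives
\[
\hat\Theta(\xi):=\int_\R \Theta(y)e(-\xi y)\,dy=\frac{e(\zeta)W(\zeta)}{\sqrt{2(\eta+i\xi)}},\qquad\zeta=\frac i{c^2(\eta+i\xi)} .
\]
Since $\im\zeta\geq0$, we have $\hat\Theta(\xi)\ll c^{-2}|\xi|^{-3/2}$ uniformly in $\eta$. Let $\mathfrak g$ be the Gauss sum of $\chi_d$. Poisson summation gives
\[
\sum_n\chi_d(n)S(1,n,c)\Theta(n)=\frac{\mathfrak g}q\ \sums_{x\bmod c}e\pfrac{\bar x}c\sum_{u\in\Z}\chi_d(u)\,\hat\Theta\pfrac{uc-xq}{cq}.
\]
The integer $m=uc-xq$ is nonzero because $c\nmid q$, and each value of $m$ occurs at most $q$ times. As $\eta\to0$ we have $\zeta\to q/mc$. By dominated convergence the sum over $c$ tends to
\[
\frac{\mathfrak g}{\sqrt{2q}}\sum_{c\equiv0\,(N)}\ \sum_{m\neq0}e\Big(-\frac{\sgn m}8\Big)\frac{G(m,c)}{\sqrt{|m|c}}\,W\pfrac q{mc}.
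\]
The terms $m$ and $-m$ are complex conjugates. So this is $\cE(\ell)$, with $\varepsilon_d=e(-\frac18)\mathfrak g\sqrt{2/q}$.
\end{proof}

\section{Estimates for sums of Kloosterman fractions}\label{sec:fractions}

Assume that $q$ is large, and write $F\lesssim G$ for $F\ll q^\ep G$. Choose $A$ with $q^{5/57}\leq A\leq q^{1/7}$, and define $B$ by $q=A^7B^{22}$. The range for $A$ is equivalent to
\begin{equation}\label{eq:AB}
1\leq B^5\leq A .
\end{equation}
Set
\[
K=AB^4,\qquad P_1=AB^5,\qquad P_2=AB^2,\qquad P=P_1P_2=A^2B^7 .
\]
Then $P_1=KB$, $PB=K^2$ and $(PK)^2=q/A$.

Let $\cP_1$ and $\cP_2$ be the sets of primes not dividing $6q$ in $(2P_1,4P_1]$ and $(P_2,2P_2]$ respectively. These sets are disjoint. Let $\cP$ be the set of products $p_1p_2$ with $p_i\in\cP_i$.

Let $q=ga$, and let $r$ satisfy $g\mid r\mid g^\infty$. Let $\kappa$ be a function on $(\Z/r\Z)^\times$ with $|\kappa|\leq1$. For $t\in\R$ and $\frac12\leq M,C\leq q^{10}$ consider
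\begin{equation}\label{eq:B}
\cB=\sum_{\ell\in\cP}\ \sum_{m\sim M}\ \sum_{\substack{c\sim C,\ 6\mid c\\(m,\ell c)=1}}\chi_d(m\ell c)\,\kappa(m\ell c)\,(m\ell c)^{it}\,e\pfrac{a\,\bar{r\ell c}}m .
\end{equation}
Put
\[
V=MPC,\qquad X=\frac a{rV},\qquad\Lambda=gr\max\Big(1,\frac XA\Big).
\]
The trivial bound for $\cB$ is $O(V)$. The main case is $g=r=\Lambda=1$, in which we save $K^{1/2}$.

\begin{proposition}\label{prop:B}
We have $\cB\lesssim(1+|t|)\,V\,(r\Lambda/K)^{1/2}$.
\end{proposition}

\subsection{Preparations}
We may assume that $\Lambda<K$. Then $a>1$ and $ar\leq qK$. Since $grXV=q$, the definition of $\Lambda$ gives
\begin{equation}\label{eq:XV}
X\leq\Lambda A,\qquad V\geq(PK)^2/\Lambda .
\end{equation}
By Parseval's identity, a function on $(\Z/r\Z)^\times$ bounded by $1$ is a linear combination of characters $\omega\bmod r$ whose coefficients have absolute sum at most $r^{1/2}$. Write $\alpha(n)=\chi_d(n)\omega(n)n^{it}$. Expanding $\kappa$, we get $|\cB|\leq r^{1/2}\max_\omega|\cB_1|$, where
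\[
\cB_1=\sum_{\ell,m,c}\alpha(m)\alpha(\ell)\alpha(c)\,e\pfrac{a\,\bar{r\ell c}}m .
\]
Alternatively, we may first use the reciprocity law
\[
\frac{\bar{r\ell c}}m\equiv-\frac{\bar{rm}}{\ell c}-\frac{\bar{m\ell c}}r+\frac1{rm\ell c}\pmod1
\]
and absorb $e(-a\,\bar{m\ell c}/r)$ into $\kappa$. Put $p=p_1$, $n=p_2c$ and $N=P_2C$. Then $|\cB|\leq r^{1/2}\max_\omega|\cB_2|$, where
\[
\cB_2=\sum_{p\in\cP_1}\ \sum_{\substack{N<n\leq4N\\(n,q)=1}}\ \sum_{\substack{m\sim M\\(m,pn)=1}}\alpha(m)\alpha(p)\beta_n\,e\Big(-\frac{a\,\bar{rm}}{pn}+\frac a{rmpn}\Big)
\]
with coefficients $\beta_n\lesssim1$. It is therefore enough to show, for one of $i=1,2$, that
\begin{equation}\label{eq:goal}
|\cB_i|^2/V^2\lesssim(1+|t|)^2\Lambda/K .
\end{equation}
The method depends on the size of
\[
Y:=\frac{PC}M=\frac{P_1N}M=\frac V{M^2}.
\]

Fix a smooth function $\Phi\geq0$, supported in $[\frac12,5]$ and equal to $1$ on $[1,4]$. For real $D$ and $s$, the second derivative test and integration by parts give
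\begin{equation}\label{eq:osc}
\Big|\int\Phi(v)e\pfrac Dv e(sv)\,dv\Big|+\Big|\int\Phi(v)e\pfrac Dv v^{is}\,\frac{dv}v\Big|\ll(1+|D|)^{-\frac12}\Big(1+\frac{|s|}{1+|D|}\Big)^{-2}.
\end{equation}

\subsection{The range $Y\geq K$}
Let $F_m$ be as in Lemma~\ref{lem:moments}, with $L=8P$ and with $\gamma_\ell=\alpha(\ell)$ supported on $\cP$. Then
\begin{equation}\label{eq:B1}
\cB_1=\sum_{m,c}\alpha(m)\alpha(c)F_m(a\,\bar{rc}).
\end{equation}
Only $m$ coprime to $q$ contribute. For each such $m$, the number $a\,\bar{rc}$ meets a given reduced class at most $O(1+C/M)$ times. The Cauchy--Schwarz inequality and Lemma~\ref{lem:moments} give
\[
\frac{|\cB_1|^2}{V^2}\lesssim\frac{(1+C/M)(M^2+P)}{MCP}=\frac1Y+\frac1{MC}+\frac1P+\frac1{M^2}.
\]
By \eqref{eq:XV} we have $MC\geq PK^2/\Lambda$. So \eqref{eq:goal} holds if $M^2\geq K$.

Suppose that $M^2<K$, so that $C\geq M$. The character $\chi_d\omega$ is nonprincipal modulo $ar$, and $(6m,ar)=1$. Burgess \cite{Bu} showed that a nonprincipal character modulo $Q$ has sum $\ll H^{1/2}Q^{3/16+\ep}$ over any $H$ consecutive integers. With partial summation this gives
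\[
\sum_{\substack{c\sim C,\ 6\mid c\\ c\equiv b\,(m)}}\alpha(c)\lesssim(1+|t|)(C/M)^{\frac12}(qK)^{\frac3{16}}.
\]
Group the terms of \eqref{eq:B1} according to $c\bmod m$ before applying the Cauchy--Schwarz inequality. Since $M^2\leq P$, we obtain
\[
\frac{|\cB_1|^2}{V^2}\lesssim(1+|t|)^2\frac{(qK)^{3/8}}{MC}\leq(1+|t|)^2\,\frac\Lambda K\cdot\frac{(qK)^{3/8}}{PK}.
\]
Now $(qK)^{3/8}=A^3B^{39/4}\leq A^3B^{11}=PK$, and \eqref{eq:goal} follows.

\subsection{The range $B\leq Y\leq K$}
Apply H\"older's inequality to \eqref{eq:B1}, and use Lemma~\ref{lem:moments} with $k=2$. This gives
\[
\frac{|\cB_1|^4}{V^4}\lesssim\frac{(1+C/M)(M^2+P^3)}{MCP^2}=\frac1{PY}+\frac{P^2}V+\frac1{P^2}+\frac{PY}V .
\]
We have $PY\geq PB=K^2$ and $Y\leq K\leq P$. By \eqref{eq:XV}, each of the four terms is at most $\Lambda/K^2$. This proves \eqref{eq:goal}.

\subsection{The range $B/A\leq Y\leq B$}
Put $Z=B/Y$ and $L=KN$. Then $1\leq Z\leq A$ and $M=ZL$. Split $(M,2M]$ into $O(Z)$ intervals $I$ of length at most $L$.

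The terms of $\cB_2$ with $p\mid n$ contribute $\lesssim V/P_1$, which is acceptable. In the other terms we have
\[
\frac{\bar{rm}}{pn}\equiv\frac{\bar{rmp}}n+\frac{\bar{rmn}}p\pmod1,
\]
and the first fraction depends on $m$ only modulo $n$. We apply the Cauchy--Schwarz inequality to the sum over $I$, $p$, $n$ and the class of $m$ modulo $n$. Since $V=ZLP_1N$, we get
\begin{equation}\label{eq:CS}
\frac{|\cB_2|^2}{V^2}\lesssim\frac1{P_1^2}+\max_I\frac{\Sigma_I}{P_1L^2},
\end{equation}
where
\[
\Sigma_I=\sum_{p\in\cP_1}\ \sum_{p\nmid n}\Phi\pfrac nN\sum_{b\bmod n}\Big|\sum_{\substack{m\in I,\ p\nmid m\\ m\equiv b\,(n)}}\alpha(m)\,e\Big(-\frac{a\,\bar{rmn}}p+\frac a{rmpn}\Big)\Big|^2 .
\]
Here we have used positivity to drop the conditions $(b,n)=1$ and $(n,q)=1$.

Expand the square and write $m_2-m_1=jn$, so that $|j|\leq2K<p$. The terms $j=0$ contribute $O(P_1NL)=O(P_1L^2/K)$. The terms $j<0$ are conjugate to the terms $j>0$. For $j>0$ we eliminate $n$ in favor of $j$. Removing the condition $p\nmid n$ adds $O(NKL)=O(L^2)$ terms. So it remains to bound, for dyadic $J$, the sum
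\[
\sum_{p\in\cP_1}\ \sum_{\substack{j\sim J\\ j\leq2K}}\ \sum_{\substack{m_1,m_2\in I,\ p\nmid m_1m_2\\ m_1\equiv m_2\,(j)}}\alpha(m_1)\bar{\alpha(m_2)}\,\Phi\pfrac{m_2-m_1}{jN}e\Big(-\frac{aj\,\bar{rm_1m_2}}p+\frac{aj}{rpm_1m_2}\Big).
\]

We now separate $m_1$ from $m_2$. Expand the exponential modulo $p$ in Dirichlet characters $\xi\bmod p$. The principal character has coefficient $-1/(p-1)$ and contributes $O(L^2)$. The other coefficients are $O(P_1^{-1/2})$. Detect the congruence with additive characters modulo $j$. Next write
\[
\Phi\pfrac{m_2-m_1}{jN}=\int_\R jN\hat\Phi(jN\theta)\,e\big(\theta(m_2-m_1)\big)\,d\theta .
\]
The kernel is $\ll JN(1+JN|\theta|)^{-2}$. This majorant does not depend on $j$ and has bounded integral.

The remaining exponential is $\Phi(v)e(D/v)$, with $v=m_1m_2/M^2$ and
\[
D=\frac{aj}{rpM^2}\asymp\frac{XJ}{ZK}\ll\frac XZ .
\]
We separate it by Mellin inversion. By \eqref{eq:osc} the kernel has a majorant, independent of $j$ and $p$, whose integral is $\ll(1+X/Z)^{1/2}\ll(\Lambda A/Z)^{1/2}$. Altogether the nonprincipal characters contribute
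\[
\ll\pfrac{\Lambda A}{ZP_1}^{\frac12}\sup_{|\alpha_m|\leq1}\ \sum_{\substack{j\sim J\\ j\leq2K}}\frac1j\sum_{b\bmod j}\ \sum_{p\in\cP_1}\ \sum_{\xi\neq\xi_0}\Big|\sum_{m\in I}\alpha_m\xi(m)e\pfrac{bm}j\Big|^2 .
\]

Write $b/j=b_0/j_0$ in lowest terms. A given fraction $b_0/j_0$ has total weight $O(1/j_0)$. By the usual argument with Gauss sums, the sum over $\xi$ is at most
\[
\sums_{x\bmod p}\Big|\sum_{m\in I}\alpha_m\,e\Big(m\Big(\frac{b_0}{j_0}+\frac xp\Big)\Big)\Big|^2 .
\]
The fraction $b_0/j_0+x/p$ has denominator exactly $j_0p$, and $p$ is the largest prime factor of that denominator. So these fractions are distinct modulo $1$. For $j_0\sim J_0\ll K$, the classical large sieve \cite[Theorem 7.11]{IK} gives the bound
\[
J_0^{-1}(J_0^2P_1^2+L)L\ll(KP_1^2+L)L .
\]
Inserting our estimates in \eqref{eq:CS}, we find that
\[
\frac{|\cB_2|^2}{V^2}\lesssim\frac1K+\pfrac{\Lambda A}Z^{\frac12}\Big(\frac{KP_1^{1/2}}L+\frac1{P_1^{3/2}}\Big).
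\]
The last term contributes at most $\Lambda/K$, because $A\leq K\leq P_1$. By \eqref{eq:XV} we have $L^2=V/(BZ)\geq(PK)^2/(\Lambda BZ)$, so
\[
\frac{\Lambda A}Z\cdot\frac{K^2P_1}{L^2}\leq\frac{\Lambda^2ABP_1}{P^2}=\frac{\Lambda^2}{K^2}.
\]
This proves \eqref{eq:goal}.

\subsection{The range $Y\leq B/A$}
Here we argue as Iwaniec does in \cite{Iw1}. Split $(2P_1,4P_1]$ into $O(B)$ intervals $I$ of length at most $K$. The Cauchy--Schwarz inequality gives
\[
|\cB_2|^2\lesssim BMN\sum_I\sum_{\substack{N<n\leq4N\\(n,q)=1}}\ \sum_{(m,n)=1}\Phi\pfrac mM\Big|\sum_{\substack{p\in I\cap\cP_1\\ p\nmid m}}\alpha(p)\,e\Big(-\frac{a\,\bar{rm}}{pn}+\frac a{rmpn}\Big)\Big|^2 .
\]
The diagonal contributes $O(V^2/K)$. For $p\neq p'$, put $Q=pp'n$. The sum over $m$ is then
\[
\sum_{(m,Q)=1}\Phi\pfrac mM e\pfrac{DM}m e\pfrac{a(p-p')\bar{rm}}{Q},\qquad D=\frac{a(p'-p)}{rQM}\ll\frac XB\leq\frac{\Lambda A}B .
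\]
Apply Poisson summation modulo $Q$. The zero frequency gives a Ramanujan sum, of size at most $(p-p',Q)\leq K$. A frequency $\nu\neq0$ gives a Kloosterman sum, of size at most $\tau(Q)(\nu,Q)^{1/2}Q^{1/2}$ by Weil's bound. Using \eqref{eq:osc}, we see that the sum over $m$ is
\[
\lesssim MK/Q+(\Lambda A/B)^{\frac12}Q^{\frac12}.
\]
There are $O(P_1K)$ pairs $p,p'$, and $Q\asymp P_1^2N\gg K^2$. Hence
\[
\frac{|\cB_2|^2}{V^2}\lesssim\frac1K+\pfrac{\Lambda A}B^{\frac12}\frac{P_1N^{1/2}}M .
\]
The fourth power of the last term is
\[
\pfrac{\Lambda A}B^2\frac{P_1^2Y^3}V\leq\frac{\Lambda^3}{A^5B^{11}}=\frac{\Lambda^3}{K^4}\cdot\frac{B^5}A .
\]
By \eqref{eq:AB} this gives \eqref{eq:goal}. The proof of Proposition~\ref{prop:B} is complete. \qed

\section{The mean value estimate}\label{sec:mv}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
If $q$ is bounded, take $\ell=1$ in Proposition~\ref{prop:formula}. Since $|G|\leq q$ and $W(X)\ll|X|$, we have $\cE(1)\ll_q1$, and so $\cL(d,T)\ll_q T^{2+\ep}$.

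Now let $q$ be large, and use the notation of Section~\ref{sec:fractions}. We have $\sum_{\ell\in\cP}1/\ell\gg(\log q)^{-2}$. Summing Proposition~\ref{prop:formula} over $\ell\in\cP$ gives
\begin{equation}\label{eq:avg}
\cL(d,T)\ll(qT)^\ep\Big(PT^2+\Big|\sum_{\ell\in\cP}\cE(\ell)\Big|\Big).
\end{equation}
By the same bounds for $G$ and $W$, the terms with $mc>q^{10}$ contribute $O(1)$, even when summed in absolute value.

Apply Lemma~\ref{lem:G}. The condition $6\ell\mid c$ becomes $6\ell\mid c_1$. Fix $g$, $m_0$, $c_0$, and dyadic ranges $m_1\sim M$ and $c_1/\ell\sim C$. Only $O(q^\ep)$ such choices contain a term with $mc\leq q^{10}$. For each of them we have $mc\asymp grV$ and $q/mc\asymp X$.

We remove the factor $(mc)^{-1/2}W(q/mc)$ by Mellin inversion in $m_1c_1$. By Lemma~\ref{lem:W}, the kernel is
\[
\ll(grV)^{-\frac12}\min(X^{\frac12},T)(1+|t|)^{-3}.
\]
What remains is $\tau(g)g^{1/2}$ times a sum of the form \eqref{eq:B}. Note that $V\Lambda=q\max(1/X,1/A)$. By Proposition~\ref{prop:B}, each choice contributes
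\[
\lesssim\min(X^{\frac12},T)\pfrac{V\Lambda}K^{\frac12}\leq\pfrac qK^{\frac12}\Big(1+\frac T{A^{1/2}}\Big).
\]
We have $(q/K)^{1/2}=A^3B^9=q^{9/22}A^{3/22}$, and $PA=A^3B^7$ is no larger. Thus \eqref{eq:avg} gives
\[
\cL(d,T)\ll(qT)^\ep\,q^{\frac9{22}}A^{\frac3{22}}\Big(1+\frac{T^2}A\Big).
\]
The theorem follows on taking for $A$ the point of $[q^{5/57},q^{1/7}]$ nearest to $T^2$.
\end{proof}

Combining Theorem~\ref{thm:moment} with Lemma~\ref{lem:wald}, we obtain
\begin{equation}\label{eq:mvnew}
\cM(D,T)\ll w^{\frac14}\big(q^{\frac8{19}}+q^{\frac9{22}}T^{\frac3{11}}+q^{\frac27}T^2\big)(qT)^\ep
\end{equation}
whenever $D\equiv1\pmod{24}$ and $|D|=qw^2$ with $q$ squarefree. When $q=1$ we use \eqref{eq:mvweil} in place of Theorem~\ref{thm:moment}. The middle term is at most $q^{3/7}$ for $T\leq q^{1/14}$, and at most $q^{2/7}T^2$ otherwise. So for all such $D$,
\begin{equation}\label{eq:mvsimple}
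\cM(D,T)\ll\big(|D|^{\frac37}+|D|^{\frac27}T^2\big)(|D|T)^\ep .
\end{equation}

\section{Application to sums over the modulus}\label{sec:kloo}

\begin{proof}[Proof of Theorem~\ref{thm:kloo}]
Let $Q=|mn|$, and let $a\asymp Q^{1/2}$ be as in \eqref{eq:ktf}. If $x\geq Q^{3/2}$, the theorem follows from \eqref{eq:AA}. We may therefore assume that $x<Q^{3/2}$ and suppress factors $Q^\ep$. By \eqref{eq:weil}, the terms $c\ll Q^{3/7}$ contribute $O(Q^{3/14})$. It is then enough to show that
\begin{equation}\label{eq:dyadic}
\sum_{c\sim y}\frac{S(m,n,c,\chi)}c\ll y^{\frac16}+Q^{\frac3{14}}\qquad\text{for }27Q^{\frac37}\leq y\leq x .
\end{equation}

Take the test function $\phi$ of \cite[\S6]{AA} with smoothing length $y^{2/3}$. It satisfies $0\leq\phi\leq1$. Moreover $\phi(a/c)=1$ for $y\leq c\leq2y$, and $\phi(a/c)=0$ unless $y-y^{2/3}\leq c\leq2y+2y^{2/3}$. By \cite[Theorem 6.1]{AA}, for $r\geq1$ we have $\check\phi(r)\ll r^{-1}$, and
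\[
\check\phi(r)\ll r^{-\frac32}\min(1,y^{\frac13}/r)\qquad\text{if }r\geq a/y .
\]
By \eqref{eq:weil}, the sum in \eqref{eq:dyadic} differs from \eqref{eq:ktf} by $O(y^{1/6})$. Put $T_0=aQ^{-3/7}$, so that $a/y\leq T_0\asymp Q^{1/14}$. We apply \eqref{eq:block} for dyadic $T\geq1$.

For $T\leq T_0$ we use \eqref{eq:mvsimple}. The square of \eqref{eq:block} is then
\[
\ll T^{-2}\big(m^{\frac37}+m^{\frac27}T^2\big)\big(|n|^{\frac37}+|n|^{\frac27}T^2\big)\ll Q^{\frac37}+Q^{\frac27}T^2\ll Q^{\frac37}.
\]
For $T>T_0$ we use \eqref{eq:mvweil}. Then \eqref{eq:block} is
\[
\ll T^\ep\min(1,y^{\frac13}/T)\big(T^{\frac12}+Q^{\frac14}T^{-\frac12}\big).
\]
The sum of this over dyadic $T>T_0$ is $\ll y^{1/6}+Q^{1/4-1/28}$. Since $\frac14-\frac1{28}=\frac3{14}$, we obtain \eqref{eq:dyadic}.
\end{proof}

\section{Application to the partition function}\label{sec:rad}

We may assume that $n$ is large. Let $\alpha\sqrt n\leq N\leq2\alpha\sqrt n$. In this section implied constants may depend on $\alpha$. We use \eqref{eq:ktf} with $D_1=1$ and $D_2=D:=1-24n$. Then $a=\frac\pi6\sqrt{24n-1}$, and
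\[
R(n,N)=\frac{2\pi}{|D|^{3/4}}\sum_{c>N}\frac{A_c(n)}cI_{\frac32}\pfrac ac .
\]
Put $v=a/N$, so that $v\asymp1$.

Given $1\leq U\leq n^{1/4}$, choose a smooth function $\psi$ with $0\leq\psi\leq1$ which equals $1$ on $[\frac1n,1]$ and is supported in $[\frac1{2n},1+\frac1U]$. We can arrange that
\[
\int_0^\infty\Big|\Big(u\frac d{du}\Big)^j\psi(u)\Big|\frac{du}u\ll U^{j-1}\qquad(j=1,2).
\]
Its Mellin transform then satisfies $\tilde\psi(\sigma+it)\ll2^\sigma|t|^{-1}\min(1,U/|t|)$ for $\sigma\geq0$.

Take $\phi(u)=I_{3/2}(u)\psi(u/v)$. The weight $\psi(N/c)$ differs from the sharp cutoff only for $N(1+1/U)^{-1}\leq c\leq N$ and for $c>nN$. Lehmer's bound, the estimate $I_{3/2}(u)\ll u^{3/2}$ for $u\ll1$, and \eqref{eq:ktf} give
\begin{equation}\label{eq:R}
n^{\frac34}R(n,N)\ll\frac{n^{1/4+\ep}}U+\Big|\sum_{r_j>0}\nu_j\,\check\phi(r_j)\Big|,\qquad \nu_j:=|D|^{\frac12}\,\frac{\bar{\mu_j(1)}\mu_j(D)}{\ch\pi r_j}.
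\end{equation}

\begin{lemma}\label{lem:series}
For $r\geq1$ we have
\[
\check\phi(r)=\sum_\pm\sum_{k\geq0}c_k^\pm(r)\,v^{2k+\frac32\pm2ir},\qquad c_k^\pm(r)\ll\frac{4^k}{k!}\,r^{-\frac32}\min\Big(1,\frac Ur\Big),
\]
where the $c_k^\pm(r)$ do not depend on $v$.
\end{lemma}

\begin{proof}
We have
\[
K_{2ir}(u)=\frac12\sum_\pm\Gamma(\mp2ir)\sum_{k\geq0}\frac{(u/2)^{2k\pm2ir}}{k!\,(1\pm2ir)_k},\qquad I_{\frac32}(u)=\sum_{k\geq0}\frac{(u/2)^{2k+3/2}}{k!\,\Gamma(k+\frac52)},
\]
and $\ch(\pi r)\Gamma(\pm2ir)\ll r^{-1/2}$. So $\ch(\pi r)K_{2ir}(u)I_{3/2}(u)$ is a series in the powers $u^{2k+3/2\pm2ir}$ with coefficients $O(r^{-1/2}/k!)$. Integrate term by term and use the bound for $\tilde\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
Take $N=\alpha\sqrt n$ and $U=q^{7/114}w^{1/4}$, so that $n^{1/4}/U\asymp q^{43/228}w^{1/4}$. By Lemma~\ref{lem:series}, \eqref{eq:block} and \eqref{eq:mvweil}, the terms $r_j\sim T$ in \eqref{eq:R} contribute
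\[
\ll T^{-\frac12+\ep}\min(1,U/T)\,\cM(D,2T)^{\frac12}.
\]
We sum this over dyadic $T$ and suppress factors $n^\ep$.

For $T\leq q^{5/114}$ we use \eqref{eq:mvweyl} and Lemma~\ref{lem:wald}. The total is
\[
\ll w^{\frac18}q^{\frac16+\frac5{228}}=w^{\frac18}q^{\frac{43}{228}}.
\]
For $T>q^{5/114}$ we use \eqref{eq:mvnew}, in which the first term is now dominated by the second. The total is
\[
\ll w^{\frac18}\sum_TT^\ep\min(1,U/T)\big(q^{\frac9{44}}T^{-\frac4{11}}+q^{\frac17}T^{\frac12}\big)\ll w^{\frac18}\big(q^{\frac{43}{228}}+q^{\frac17}U^{\frac12}\big).
\]
Since $\frac17+\frac7{228}<\frac{43}{228}$, both totals are $\ll q^{43/228}w^{1/4}$. Hence $R(n,N)\ll n^{-1/2+\ep}/U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radms}]
Take $U=n^{1/12}$. As $N$ varies, $v$ runs over an interval $[v_0,2v_0]$ with $v_0\asymp1$. By \eqref{eq:R}, Lemma~\ref{lem:series} and Minkowski's inequality, it suffices to show that
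\[
\int_{v_0}^{2v_0}\Big|\sum_jz_jv^{\pm2ir_j}\Big|^2\,\frac{dv}v\ll n^{\frac13+\ep}\qquad\text{whenever }|z_j|\leq|\nu_j|\,r_j^{-\frac32}\min(1,U/r_j).
\]
After inserting a smooth majorant and expanding the square, we see that the integral is
\[
\ll\sum_{k\geq1}\Big(\sum_{k<r_j\leq k+1}|z_j|\Big)^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:mvshort}, this is
\[
\ll\sum_{k\geq1}k^{-2+\ep}\min(1,U/k)^2\big(\cM(D,k+1)-\cM(D,k)\big).
\]
From \eqref{eq:mvweyl} and Lemma~\ref{lem:wald} we have $\cM(D,T)\ll n^{1/3+\ep}T^{2+\ep}$. Summing over dyadic ranges of $k$ gives the required bound.
\end{proof}

\end{document}
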